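# A SHORT PROOF THAT MAXIMIN AND BAYESIAN OPTIMAL DESIGNS NEED MANY SUPPORT POINTS

Claude

*Autonomous unpublished manuscript*

Braess and Dette gave conditions under which standardized maximin and Bayesian $D$-optimal designs acquire arbitrarily many support points as the range of a nonlinear parameter grows. We derive both of their theorems from one inequality, obtained by integrating a fractional power of the efficiency over the parameter space. The proof never examines where the support points lie, and it gives more than the original statements. The polynomial decay assumed for the maximin criterion also suffices for the Bayesian one. Moreover, the number of support points is at least a positive power of the scaled length of the parameter interval, and this power is one for one-parameter models.

**1. Robust designs for nonlinear models.** Let $Y$ be a response from an exponential family with mean $\eta(x,\theta)$, where $x$ ranges over a compact design space $\mathcal X$ and $\eta$ is continuously differentiable in $\theta\in\mathbb R^m$. One observation at $x$ carries the Fisher information $f(x,\theta)f^T(x,\theta)$, where $f=\operatorname{Var}[Y|x]^{-1/2}\,\partial\eta/\partial\theta$. A design $\xi$ is a probability measure with weights $w_1,\dots,w_N$ at finitely many points $x_1,\dots,x_N\in\mathcal X$, and its information matrix is

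$$
M(\xi,\theta)=\sum_{i=1}^N w_i\,f(x_i,\theta)f^T(x_i,\theta). \tag{1.1}
$$

A local $D$-optimal design maximizes the determinant $|M(\xi,\theta)|$ for one value of $\theta$. Since $\theta$ is unknown, one often maximizes instead the worst efficiency over a set of parameters, or the average of $\log|M(\xi,\theta)|$ under a prior. The relation between these two approaches is studied by Dette, Haines and Imhof [7].

Computations such as those of Chaloner and Larntz [5], Dette and Biedermann [6] and, recently, Idais [8] indicate that vaguer prior knowledge leads to larger supports. Braess and Dette [4, Theorems 3.1 and 4.1] proved that the support size is unbounded, and we know of no other proof of their results. They attach finitely many parameter values to a design, order them and study the gaps between them. For the maximin criterion they evaluate the efficiency in the middle of a long gap. For the Bayesian criterion they integrate over each gap and then optimize over the gap lengths. The second argument assumes stretched exponential decay of the efficiency, and it is written out only for $m=1$ and the identity scale.

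Here both gap arguments are replaced by the inequality $(a+b)^p\le a^p+b^p$, $0<p<1$, followed by one integration. This treats all dimensions and scales at once. We keep two ingredients of [4]: the Cauchy–Binet expansion of the determinant, and the comparison with an average of equally spaced local optimal designs. No result of [4] is assumed.

Taking fractional powers of a sum is a familiar device elsewhere, for example in the fractional moment method of Aizenman and Molchanov [1]. For Gaussian mixtures, the counterpart of our main inequality is a known bound involving the Rényi entropy of the weights. It is among the tools of Barletta and Dytso [2], who count the atoms of least favorable priors.

Section 2 lists the assumptions. Sections 3 and 4 contain the results for the two criteria, with examples, and Section 5 concludes. The proofs are in the Appendix, and they do not depend on the examples or remarks.

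**2. Preliminaries.** We work in the setting of [4]. The design problem depends on a single component $\beta$ of $\theta$, which lies in $\mathcal B=[\beta_{\min},\beta_{\max}]$. Let $\xi[\beta]$ be the local $D$-optimal design, whose information matrix at $\beta$ is nonsingular, and put

$$
E(\xi,\beta)=\frac{|M(\xi,\beta)|}{|M(\xi[\beta],\beta)|}\in[0,1],\qquad Q(\beta,\tilde\beta)=E(\xi[\tilde\beta],\beta).
$$

We call $E$ the efficiency; it is the $m$th power of the usual $D$-efficiency. It is measurable in $\beta$, because the numerator is continuous and the denominator is a supremum of continuous functions. A design is *standardized maximin $D$-optimal*, or *Bayesian $D$-optimal* for a prior $\pi$ on $\mathcal B$, if it maximizes

$$
\Phi(\xi)=\inf_{\beta\in\mathcal B}E(\xi,\beta)\qquad\text{or}\qquad \Psi(\xi)=\int_{\mathcal B}\log E(\xi,\beta)\,\pi(d\beta), \tag{2.1}
$$

respectively. As in [4, (4.1)], the standardization in $\Psi$ only subtracts a term that is free of $\xi$.

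Distances between parameters are measured with a *scale*, that is, a continuous nondecreasing function $\ell:\mathcal B\to\mathbb R$. Write

$$
B=\ell(\beta_{\max})-\ell(\beta_{\min}),\qquad \mu(d\beta)=\ell(d\beta)/B .
$$

For $B>0$, $\mu$ is a probability measure under which $\ell(\beta)$ is uniformly distributed on an interval of length $B$.

There are three assumptions on the model. The first two say that a local optimal design is poor far from its own parameter and good near it: for $\beta,\tilde\beta\in\mathcal B$,

$$
Q(\beta,\tilde\beta)\le c_1|\ell(\beta)-\ell(\tilde\beta)|^{-\gamma}, \tag{2.2}
$$

$$
Q(\beta,\tilde\beta)\ge\tfrac12\qquad\text{if }|\ell(\beta)-\ell(\tilde\beta)|\le\lambda. \tag{2.3}
$$

The third is that for any $x_1,\dots,x_m\in\mathcal X$ one can find $\tilde\beta_1,\dots,\tilde\beta_m\in\mathcal B$ with

$$
\det\big(f(x_1,\beta),\dots,f(x_m,\beta)\big)^2\le c_0\sum_{j=1}^m|M(\xi[\tilde\beta_j],\beta)|\qquad\text{for all }\beta\in\mathcal B. \tag{2.4}
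$$

In the numbering of [4], these are condition (2.4) combined with (3.1), condition (2.5) and condition (2.9). As there, the positive constants $c_0,c_1,\gamma,\lambda$ stay fixed while $B$ grows.

Finally, we define an exponent $r$. In general, $r=m$. If every local $D$-optimal design has exactly $m$ support points, and $m_\eta<m$ points are common to all of these designs, we may take $r=m-m_\eta$ instead. In both cases $r\ge1$.

**3. Standardized maximin $D$-optimal designs.** With the two choices of $r$, the following result contains both assertions of [4, Theorem 3.1].

THEOREM 3.1. *Suppose that* (2.2)–(2.4) *hold with $\gamma>r$, and fix $p$ with $1/\gamma<p<1/r$. If $B\ge\lambda$, the number $N$ of support points of any standardized maximin $D$-optimal design satisfies*

$$
N\ge cB^{\kappa},\qquad \kappa=\frac{1-rp}{m(1-p)}>0, \tag{3.1}
$$

*where $c>0$ depends only on $m,r,p,c_0,c_1,\gamma$ and $\lambda$. In particular, $N$ exceeds any given number once $B$ is large enough.*

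The proof, in Appendix A.1, rests on the inequality

$$
\int_{\mathcal B}E(\xi,\beta)^p\,\mu(d\beta)\le \frac{C}{B}\,N^{m(1-p)}, \tag{3.2}
$$

which holds for every $N$-point design, with $C$ independent of $B$ and $N$. For an optimal design the left-hand side is at least of order $B^{-rp}$, and (3.1) follows. Note that $\kappa=1/m$ whenever $r=1$, so the bound is linear in $B$ for $m=1$.

EXAMPLE 3.2. The whole argument can be seen in the model $\eta(x,\beta)=e^{-\beta x}$ with homoscedastic normal errors, $x\in[0,1]$ and $\beta\in[1,b]$, $b\ge2$; compare [4, Example 3.2]. Here $\xi[\beta]$ is the Dirac measure $\delta_{1/\beta}$, and

$$
E(\xi,\beta)=\sum_{i=1}^N w_i\big(\beta x_ie^{1-\beta x_i}\big)^2 .
$$

Take $\ell(\beta)=\log\beta$, so that $B=\log b$, and $p=1/2$. Then

$$
B\sqrt{\Phi(\xi)}\le\int_1^b\sqrt{E(\xi,\beta)}\,\frac{d\beta}{\beta}\le\sum_{i=1}^N\sqrt{w_i}\int_0^\infty x_ie^{1-\beta x_i}\,d\beta\le e\sqrt N .
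$$

Condition (2.3) holds with $\lambda=\log2$, so an average of equally spaced local optimal designs has $\Phi\ge\lambda/(2B)$; see (A.2). An optimal design therefore has at least $\lambda B/(2e^2)>(\log b)/22$ support points.

EXAMPLE 3.3. The range of $p$ in Theorem 3.1 is empty when $\gamma=r$, and the conclusion can then fail. Let $g$ be the continuous function on $[0,\infty)$ that equals $1/2$ on $[0,2]$, equals $2\cdot4^{-k}$ on $[4^k/2,4^k]$ for $k\ge1$, and is linear in between. It is nonincreasing, and $g(\beta)\le8/\beta$. For $x\in[0,\infty]$ set

$$
I(x,\beta)=\max\{(1-|x-\beta|)_+,\ (1-x)_+\,g(\beta)\}.
$$

This is the Fisher information of a normal model with $m=1$, unit variance and mean $\int_0^\beta I(x,u)^{1/2}du$. We have $\xi[\beta]=\delta_\beta$ and $Q(\beta,\tilde\beta)=I(\tilde\beta,\beta)$. Let $\mathcal B=[0,B]$ with $B=4^k$, and let $\ell(\beta)=\beta$. Then (2.2) and (2.3) hold with $\gamma=1$, $c_1=8$ and $\lambda=1/2$, while (2.4) holds with $c_0=1$ and $\tilde\beta_1=\min\{x_1,B\}$.

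For each $x$, the average of $I(x,\cdot)$ over $[B/2,B]$ is at most $2/B$, as one sees by treating $x\le1$ and $x>1$ separately. Hence every design has $\Phi\le2/B$. Since $\Phi(\delta_0)\ge g(B)=2/B$, a one-point design is optimal for every $k$.

**4. Bayesian $D$-optimal designs.** For the Bayesian criterion, the prior has to be spread over the whole interval. As in [4, (4.3)], we require that

$$
\pi\ge c_3\,\mu\qquad\text{as measures on }\mathcal B, \tag{4.1}
$$

with a fixed constant $c_3>0$. The interval, the scale and the prior may otherwise all vary.

THEOREM 4.1. *Under the assumptions of Theorem* 3.1 *and condition* (4.1), *the bound* (3.1) *also holds for every Bayesian $D$-optimal design, with $c$ depending in addition on $c_3$.*

Theorem 4.1 of [4] assumes, in place of (2.2), that

$$
Q(\beta,\tilde\beta)\le c_1'\exp\big(-|\ell(\beta)-\ell(\tilde\beta)|^{\alpha}\big)\qquad\text{for some }c_1',\alpha>0. \tag{4.2}
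$$

This implies (2.2) for every $\gamma$, so that theorem is a special case.

The proof, in Appendix A.2, again uses (3.2). The only additional step is to mix the optimal design with the comparison design in equal parts. This is a finite version of the perturbation behind the equivalence theorem [5, 9], and it is close in spirit to the competitive optimality of log-optimal portfolios of Bell and Cover [3].

EXAMPLE 4.2. Let $\eta(x,\beta)=\arctan(\beta-x)$ with standard normal errors and $x\in[-\infty,\infty]$, and let $\pi$ be uniform on $[0,B]$. Then $\xi[\beta]=\delta_\beta$ and $Q(\beta,\tilde\beta)=(1+(\beta-\tilde\beta)^2)^{-2}$. For $\ell(\beta)=\beta$, condition (4.2) fails as $B\to\infty$. Our assumptions hold with $\gamma=4$, $\lambda=1/2$ and $c_0=c_1=c_3=1$, where $\tilde\beta_1$ in (2.4) is the point of $[0,B]$ nearest to $x_1$. Thus a Bayesian $D$-optimal design has at least $cB$ support points.

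REMARK 4.3. Tables 1 and 2 of [4] show much smaller supports for Bayesian than for maximin designs in the model of Example 3.2. This does not conflict with the common bound (3.1). The prior used there is uniform on $[1,b]$. For $\ell=\log$, the largest constant it allows in (4.1) is $(\log b)/(b-1)$, which tends to zero. Contrary to [4, Remark 4.2], this prior therefore does not satisfy (4.1) on the logarithmic scale with a fixed $c_3$. The log-uniform prior does.

**5. Conclusions.** One fact accounts for the growth of the support under both criteria. The integral of $E^p$ along the scale is bounded in terms of the number of support points, however long the interval is, while optimality forces this integral to grow. The condition $\gamma>r$ says exactly that some $p$ is large enough for the first statement and small enough for the second. Example 3.3 shows that the condition cannot be relaxed to $\gamma\ge r$ in general. We do not claim that the exponent $\kappa$ is best possible.

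## APPENDIX: PROOFS

**A.1. Proof of Theorem 3.1.** We first prove (3.2). Since $p\gamma>1$, the constant $A=\int_{\mathbb R}\min\{1,c_1|z|^{-\gamma}\}^p\,dz$ is finite. By (2.2), the bound $Q\le1$ and the substitution $z=\ell(\beta)-\ell(\tilde\beta)$,

$$
\int Q(\beta,\tilde\beta)^p\,\mu(d\beta)\le A/B\qquad\text{for all }\tilde\beta\in\mathcal B. \tag{A.1}
$$

Let $\xi$ have weights $w_1,\dots,w_N$. Let $S$ run over the $m$-element subsets of $\{1,\dots,N\}$, and put $w_S=\prod_{i\in S}w_i$. The Cauchy–Binet formula states that $|M(\xi,\beta)|=\sum_Sw_S\det(f(x_i,\beta):i\in S)^2$. By (2.4) there are therefore parameters $\beta_{S,j}\in\mathcal B$ such that

$$
E(\xi,\beta)\le c_0\sum_S\sum_{j=1}^m w_S\,Q(\beta,\beta_{S,j})\qquad\text{for all }\beta\in\mathcal B .
$$

Raise this to the power $p<1$, use $(a+b)^p\le a^p+b^p$ and integrate. With $C=c_0^pA$, (A.1) gives

$$
\int E(\xi,\beta)^p\,\mu(d\beta)\le\frac CB\,m\sum_Sw_S^p\le\frac CB\Big(\sum_{i=1}^Nw_i^p\Big)^m\le\frac CB\,N^{m(1-p)} .
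$$

The second step holds because each $w_S^p$ occurs $m!$ times in the expanded power, and the third by the concavity of $u^p$. This is (3.2).

Next we construct the comparison design, following [4]. Cut the range of $\ell$ into $n=\lceil B/(2\lambda)\rceil\le B/\lambda$ intervals of equal length. Choose $\beta_1,\dots,\beta_n$ so that the values $\ell(\beta_k)$ are their midpoints, and let $\zeta=n^{-1}\sum_k\xi[\beta_k]$. The determinant is monotone on nonnegative definite matrices, so lowering weights in (1.1) cannot increase $|M|$. It follows that

$$
|M(\zeta,\beta)|\ge n^{-r}|M(\xi[\beta_k],\beta)|\qquad\text{for all }k\text{ and }\beta .
$$

Indeed, for $r=m$ this holds because $\zeta\ge\xi[\beta_k]/n$. For $r=m-m_\eta$, note that on $m$ fixed points $|M|$ is proportional to the product of the weights. The local optimal designs thus have all weights equal to $1/m$. So the $m_\eta$ common points keep their full weight in $\zeta$, and only the other $r$ weights of $\xi[\beta_k]$ need to be divided by $n$.

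Every $\ell(\beta)$ is within $\lambda$ of some $\ell(\beta_k)$, so (2.3) yields

$$
E(\zeta,\beta)\ge t:=\tfrac12(\lambda/B)^r\qquad\text{for all }\beta\in\mathcal B. \tag{A.2}
$$

If $\xi$ is maximin optimal, then $E(\xi,\beta)\ge\Phi(\xi)\ge\Phi(\zeta)\ge t$ for all $\beta$. Now (3.2) gives

$$
N^{m(1-p)}\ge C^{-1}Bt^p=C^{-1}(\lambda^r/2)^p\,B^{1-rp}, \tag{A.3}
$$

which is (3.1). $\square$

**A.2. Proof of Theorem 4.1.** Let $\xi$ be Bayesian $D$-optimal, and keep $\zeta$ and $t$ from (A.2). Then $\Psi(\xi)$ is finite, since $0\ge\Psi(\xi)\ge\Psi(\zeta)\ge\log t$. The design $\bar\xi=(\xi+\zeta)/2$ dominates both $\xi/2$ and $\zeta/2$, so $E(\bar\xi,\beta)\ge2^{-m}\max\{E(\xi,\beta),t\}$. With $\log^+=\max\{\log,0\}$, optimality gives

$$
0\ge\Psi(\bar\xi)-\Psi(\xi)\ge-m\log2+\int\log^+\frac{t}{E(\xi,\beta)}\,\pi(d\beta).
$$

The integrand is nonnegative, so by (4.1) we may replace $\pi$ by $c_3\mu$, and then $\log^+$ by $\log$. Hence $\int\log E(\xi,\beta)\,\mu(d\beta)\ge\log(2^{-m/c_3}t)$. By Jensen's inequality,

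$$
\int E(\xi,\beta)^p\,\mu(d\beta)\ge\big(2^{-m/c_3}t\big)^p .
$$

Together with (3.2), this gives (A.3) with an extra factor $2^{-mp/c_3}$ on the right, and (3.1) follows. $\square$

**A.3. Other parameter sets.** Conditions (2.2) and (2.3) and the interval structure were used for only two purposes. They gave (A.1), and they gave $O(B)$ parameters $\beta_k$ with $\max_kQ(\beta,\beta_k)\ge1/2$ for all $\beta$. Both theorems therefore hold on any parameter set with a probability measure $\mu$ for which these two facts are true with some number $V$ in place of $B$. Conditions (2.4) and, in the Bayesian case, (4.1) are still assumed, and the conclusion is $N\ge cV^\kappa$.

For the grid $\{1,\dots,L\}$ with $\ell(\beta)=\beta$, take $\mu$ uniform and $V=L$. Use all grid points as the $\beta_k$, and replace the integral $A$ by the corresponding series. This gives the discrete variants suggested in [4, Remark 3.6 and Example 4.5] for such grids.

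For $d$ nonlinear parameters, let $\mathcal B$ be a cube of volume $V\ge1$, let $\mu$ be uniform, and use a norm $\|\beta-\tilde\beta\|$ in (2.2) and (2.3). The cube is covered by $O(V)$ balls of radius $\lambda$ centered in it, and $A$, now an integral over $\mathbb R^d$, is finite when $p\gamma>d$. Both theorems thus hold for $\gamma>dr$, with $d/\gamma<p<1/r$. The sketch in [4, Appendix A.3] does not mention the factor $d$, although its comparison design also needs a number of balls proportional to $V$. We assert the extension only for $\gamma>dr$.
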